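\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[skip=10pt plus1pt, indent=15pt]{parskip}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Norm of $B$ on $H^4$ by completing a square]{The norm of the backward shift on $H^4$ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bampouras and Llinares that the backward shift $B$ has norm $\sqrt[4]{\varphi}$ on $H^4$, where $\varphi$ is the golden ratio. We write $\varphi \|f\|_{H^4}^4 - \|Bf\|_{H^4}^4$ as the integral of one explicit square. The inequality, its sharpness and the description of all extremal functions are read off from this identity.
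\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc and let $m$ be the normalized arc length measure on the unit circle $\T$. The backward shift sends a holomorphic function $f$ on $\D$ to the holomorphic function
\[
Bf(z) := \frac{f(z) - f(0)}{z}.
\]
For $1 \leq p < \infty$, the Hardy space $H^p$ consists of those $f$ for which
\[
\|f\|_{H^p}^p := \sup_{0 \leq r < 1} \int_\T |f(rz)|^p \, dm(z) < \infty.
\]
We need only the following standard fact \cite[Chapters 2 and 3]{Duren}: every $f \in H^p$ is the Poisson integral of its radial boundary function, whose norm in $L^p(\T)$ is $\|f\|_{H^p}$. In particular, $\int_\T f \, dm = f(0)$ and $\|Bf\|_{H^p} = \|f - f(0)\|_{H^p}$. Likewise, if $I \in H^p$ and $|I| = 1$ almost everywhere on $\T$, then $|I| \leq 1$ in $\D$. Such functions are called inner.

Orthogonality shows that $B$ has norm $1$ on $H^2$. Its norm is $2$ on the space $H^\infty$ of bounded holomorphic functions, by a result of Ferguson \cite{Ferguson}, and $2/\sqrt{3}$ on $H^1$, by a result of Brevig and Seip \cite{BS}.

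The case $p = 4$ was settled by Bampouras and Llinares \cite{BL}. They extract an orthogonality relation from a maximizing sequence, combine it with a cubic inequality obtained through the Riesz projection, and maximize a rational function. The extremal functions are then found by following the cases of equality through these steps.

More recently, Andersson, Bampouras and Llinares \cite{ABL} proved that $B$ attains its norm on $H^p$ for every finite $p$. For $p \neq 2$, they describe the extremal functions through the least superharmonic majorant of $|w-1|^p - \|B\|^p |w|^p$. The norm enters this description as a parameter, and they recall its value for $p = 4$ from \cite{BL}.

The purpose of this note is to deduce the whole theorem of \cite{BL} from one identity, which is proved by expanding a square and which we have not seen elsewhere. No maximizing sequence, auxiliary inequality or optimization is needed. The square was suggested by the extremal functions of \cite{BL}, as it has to vanish on them. The expansion uses the classical device, going back at least to M.~Riesz \cite{Riesz}, of integrating powers of a holomorphic function that vanishes at the origin.

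We write $\varphi = \frac{1+\sqrt{5}}{2}$. From $\varphi^2 = \varphi + 1$ we get $\varphi^3 = 2\varphi + 1$ and $\varphi^4 = 3\varphi + 2$, so that
\begin{equation} \label{eqn:Golden}
\varphi^4 - \varphi = 2\varphi^2 \qquad \mbox{and} \qquad \varphi^4 + \varphi = 2\varphi^3.
\end{equation}

\begin{theo}[Bampouras and Llinares] \label{thm:Main}
Every $f \in H^4$ satisfies
\[
\|Bf\|_{H^4} \leq \sqrt[4]{\varphi} \, \|f\|_{H^4}.
\]
The two sides agree exactly when
\begin{equation} \label{eqn:Extremal}
f = \mu \left( I - \sqrt{\frac{1}{2\varphi}} \right)
\end{equation}
for some $\mu \in \C$ and some inner function $I$ such that $I(0) = \sqrt{\frac{\varphi}{2}}$. In particular, the norm of $B$ on $H^4$ is $\sqrt[4]{\varphi}$.
\end{theo}

Section \ref{sec:Upper} contains the identity and the resulting inequality, and Section \ref{sec:Extremal} deals with equality. In Section \ref{sec:Remarks}, which is not needed for the proof, we explain why the golden ratio appears and how the argument relates to \cite{ABL}.

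\section{Proof of the upper bound} \label{sec:Upper}

The inequality in Theorem \ref{thm:Main} holds because the right-hand side of the following identity is non-negative.

\begin{lemma} \label{lem:Identity}
Let $f \in H^4$ and $a = f(0)$. Then
\begin{equation} \label{eqn:Identity}
\varphi^2 \|f\|_{H^4}^4 - \varphi \|Bf\|_{H^4}^4 = \int_\T \big( |f + \varphi a|^2 - 2\varphi^3 |a|^2 \big)^2 \, dm.
\end{equation}
\end{lemma}

\begin{proof}
Put $g = f - a$, and consider the real functions $u = |g|^2$ and $v = 2 \Re\{\overline{a} g\}$ in $L^2(\T)$. Since $f = g + a$ and $f + \varphi a = g + \varphi^2 a$, we have, using \eqref{eqn:Golden},
\[
|f|^2 = u + v + |a|^2 \qquad \mbox{and} \qquad |f + \varphi a|^2 - 2\varphi^3 |a|^2 = u + \varphi^2 v - \varphi |a|^2.
\]
Both $g$ and $g^2$ lie in $H^1$ and vanish at the origin, so they have mean zero on $\T$. As $v^2 = 2|a|^2 u + 2\Re\{\overline{a}^2 g^2\}$, this gives
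\[
\int_\T v \, dm = 0 \qquad \mbox{and} \qquad \int_\T v^2 \, dm = 2|a|^2 \int_\T u \, dm.
\]
Moreover, $\int_\T u^2 \, dm = \|Bf\|_{H^4}^4$. Hence, for all real $s$ and $t$,
\begin{multline} \label{eqn:Square}
\int_\T \big( u + sv + t|a|^2 \big)^2 \, dm - \|Bf\|_{H^4}^4 \\
= 2s \int_\T uv \, dm + 2(s^2 + t) |a|^2 \int_\T u \, dm + t^2 |a|^4.
\end{multline}
The right-hand side is linear in the triple $(s, s^2 + t, t^2)$. This triple is $(1,2,1)$ when $(s,t) = (1,1)$, and by \eqref{eqn:Golden} it is $\varphi^2 (1,2,1)$ when $(s,t) = (\varphi^2, -\varphi)$. Therefore the integral $R$ in \eqref{eqn:Identity} satisfies
\[
R - \|Bf\|_{H^4}^4 = \varphi^2 \big( \|f\|_{H^4}^4 - \|Bf\|_{H^4}^4 \big).
\]
This is \eqref{eqn:Identity}, because $\varphi^2 - 1 = \varphi$.
\end{proof}

\section{Lower bound and extremal functions} \label{sec:Extremal}

By Lemma \ref{lem:Identity}, a function $f \in H^4$ gives equality in Theorem \ref{thm:Main} if and only if
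\begin{equation} \label{eqn:Circle}
|f + \varphi f(0)| = \sqrt{2\varphi^3} \, |f(0)| \quad \mbox{almost everywhere on } \T.
\end{equation}
It remains to see that \eqref{eqn:Circle} is another way of writing \eqref{eqn:Extremal}.

\begin{lemma}
The solutions of \eqref{eqn:Circle} in $H^4$ are the functions \eqref{eqn:Extremal}, and there are non-zero solutions.
\end{lemma}

\begin{proof}
If $f$ is given by \eqref{eqn:Extremal}, then $f(0) = \mu (\varphi - 1)/\sqrt{2\varphi} = \mu/\sqrt{2\varphi^3}$. Thus $f + \varphi f(0) = \mu I$, and \eqref{eqn:Circle} holds. Since $c = \sqrt{\varphi/2} < 1$, we obtain a non-zero example by taking $\mu = 1$ and $I(z) = (z + c)/(1 + cz)$.

Conversely, let $f \in H^4$ satisfy \eqref{eqn:Circle} and put $\mu = \sqrt{2\varphi^3} f(0)$. If $\mu = 0$, then $f = 0$, which is of the form \eqref{eqn:Extremal}. Otherwise,
\[
I := \frac{f + \varphi f(0)}{\mu} = \frac{f}{\mu} + \sqrt{\frac{1}{2\varphi}}
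\]
belongs to $H^4$ and has modulus $1$ almost everywhere on $\T$. So $I$ is inner, and $I(0) = (1 + \varphi)/\sqrt{2\varphi^3} = \sqrt{\varphi/2}$.
\end{proof}

Theorem \ref{thm:Main} is now proved in full.

\section{Concluding remarks} \label{sec:Remarks}

The constant need not be known in advance. The triple $(s, s^2 + t, t^2)$ in \eqref{eqn:Square} is a multiple of $(1,2,1)$ exactly when $s = t^2$ and
\[
0 = t^4 - 2t^2 + t = t(t - 1)(t^2 + t - 1).
\]
Each root yields $(t^2 - 1) \|Bf\|_{H^4}^4 \leq t^2 \|f\|_{H^4}^4$. This is trivial unless $t^2 > 1$, and the only such root is $t = -\varphi$.

In the expansion that proves Lemma \ref{lem:Identity}, holomorphy served only to ensure that $g$ and $g^2$ have mean zero. The same computation on an arbitrary probability space therefore gives a more general statement.

\begin{coro}
Let $Z$ be a complex random variable such that $\E|Z|^4 < \infty$ and $\E (Z^2) = (\E Z)^2$. Then
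\[
\E|Z - \E Z|^4 \leq \varphi \, \E|Z|^4,
\]
with equality if and only if $|Z + \varphi \, \E Z| = \sqrt{2\varphi^3} \, |\E Z|$ almost surely.
\end{coro}

Finally, if we take $a = 1$ and keep the terms of mean zero instead of integrating them, we find that for every $w \in \C$,
\[
|w-1|^4 - \varphi |w|^4 = 2\varphi^2 \Re\big\{ (w-1)^2 - 2\varphi (w-1) \big\} - \frac{1}{\varphi} \big( |w + \varphi|^2 - 2\varphi^3 \big)^2.
\]
So for $p = 4$ the function studied in \cite{ABL} lies below a harmonic polynomial of degree two, which vanishes at $w = 1$ and touches it along a circle. In this sense our proof is an explicit instance of the method of superharmonic majorants (or subharmonic minorants), used by Pichorides \cite{Pichorides} for conjugate functions, by Hollenbeck and Verbitsky \cite{HV} for the Riesz projection, and in \cite{ABL} for the backward shift.

\end{document}
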